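\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\textup{dist}}
\newcommand{\spann}{\textup{span}}
\newcommand{\tK}{\widetilde K}
\newcommand{\tI}{\widetilde I}
\newcommand{\tx}{\widetilde x}

\title[Epsilon-hypercyclicity on every separable Banach space]{Epsilon-hypercyclic operators with prescribed threshold on every separable Banach space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for each $\eps\in(0,1)$, every separable infinite dimensional Banach space supports an $\eps$-hypercyclic operator which is not hypercyclic. This answers a question of Tapia-Garc\'ia. Moreover, the set of $\delta\in(0,1)$ for which the operator is $\delta$-hypercyclic can be prescribed to be either $[\eps,1)$ or $(\eps,1)$. Our operators are invertible nuclear perturbations of the identity, and their inverses are not $\delta$-hypercyclic for any $\delta<1$.
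\end{abstract}

\maketitle
\noindent \textbf{MSC2020:} Primary: 47A16. Secondary: 47B10, 46B15.\\
\noindent \textbf{Key words and phrases:} $\eps$-hypercyclic operator, nuclear perturbation of the identity, biorthogonal system.

\section{Introduction}

Let $T$ be a bounded linear operator on a separable infinite dimensional Banach space $X$ over the real or complex field $\K$. One says that $T$ is hypercyclic when some orbit $\{T^nx:n\in\N\}$ is dense in $X$. The existence of such operators does not depend on the geometry of the space: by the theorem of Ansari \cite{A} and Bernal-Gonz\'alez \cite{Be}, they exist on every $X$. We refer to \cite{BM} for the general theory. This paper deals with the corresponding existence problem for a weaker property, due to Badea, Grivaux and M\"uller \cite{BGM}, in which the orbit only has to meet every cone of a fixed aperture.

\begin{defn}
Let $\eps\in(0,1)$. A vector $x\in X$ is $\eps$-hypercyclic for $T$ if each $y\in X\setminus\{0\}$ satisfies
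\[\|T^nx-y\|\leq\eps\|y\|\]
for some $n\in\N$. If there is such a vector, $T$ is said to be $\eps$-hypercyclic. We write
\[H(T):=\{\delta\in(0,1):T\text{ is $\delta$-hypercyclic}\}.\]
\end{defn}

The set $H(T)$ is either empty or an interval with right endpoint $1$. It equals $(0,1)$ exactly when $T$ is hypercyclic \cite{BGM}. Non-hypercyclic $\eps$-hypercyclic operators were first found on $\ell^1$ in \cite{BGM}, and then on $\ell^2$ by Bayart \cite{B1}. Tapia-Garc\'ia \cite{T} obtained them on every separable space having a complemented subspace which is a suitable unconditional sum of copies of an infinite dimensional space. This covers the spaces with a complemented copy of $c_0$ or $\ell^p$. He left open whether they exist on every separable infinite dimensional Banach space.

Later work has been concerned with the exact value of $H(T)$. On a similar class of spaces, Bayart \cite{B2} constructed operators with $(\eps,1)\subset H(T)\subset[\eps,1)$. He showed that $H(T)=(\eps,1)$ occurs on $\ell^1$, and asked whether $H(T)=[\eps,1)$ is possible. F\'avaro, Pellegrino, Pinto and Ribeiro \cite{FPPR} gave such an operator on the complex Hilbert space. All these constructions rest on backward shifts with operator weights. They are not available on hereditarily indecomposable spaces \cite{GM}, in particular on the space of Argyros and Haydon \cite{AH}, where every operator is a compact perturbation of a multiple of the identity.

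Our main result removes all assumptions on the space and gives both kinds of interval.

\begin{thm}\label{main}
Let $X$ be a separable infinite dimensional real or complex Banach space, let $\eps\in(0,1)$, and let $J$ be either $[\eps,1)$ or $(\eps,1)$. There is a quasinilpotent nuclear operator $K$ on $X$, of arbitrarily small nuclear norm, such that $T=e^K$ satisfies
\[H(T)=J\qquad\text{and}\qquad H(T^{-1})=\emptyset.\]
\end{thm}

Since $H(Id)=\emptyset$, and since $X$ supports a hypercyclic operator, we obtain a complete list of the possible sets $H(T)$. The list is the same for all spaces.

\begin{cor}
Let $X$ be a separable infinite dimensional Banach space. The sets $H(T)$, where $T$ ranges over the operators on $X$, are exactly $\emptyset$, $(0,1)$, and the intervals $[\eps,1)$ and $(\eps,1)$ with $\eps\in(0,1)$. In particular, for every $\eps\in(0,1)$ there is an $\eps$-hypercyclic operator on $X$ which is not hypercyclic.
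\end{cor}

The proof has a geometric part and a dynamical part. We fix a unit vector $e_0$ and work with operators $K$ whose powers are close to operators of rank one. We show that every vector $y$ is within about $\eps\|y\|$ of a vector $z$ such that all the $K^iz$ are annihilated by a norm one functional $f$ with $|f(e_0)|$ close to $\eps$. Then we perturb $K$ slightly, so that a chosen orbit of $e^K$ passes near $z$, while \emph{every} orbit is eventually forced to stay near $\ker f$. The operator of Theorem \ref{main} is the limit of a sequence of such perturbations.

Several ideas come from earlier work. Defining an operator through a biorthogonal system is the method of \cite{A,Be}. Prescribing an orbit by modifications at widely separated scales goes back to Read \cite{R}. Excluding $\delta$-hypercyclicity by testing large multiples of one vector is done in \cite{T,B2}, and the use of the intermediate value theorem to obtain an exact distance appears in \cite{B2}. To reach the endpoint $\eps$ we follow the scheme of \cite{FPPR}: we prove a strict inequality away from one line, and we treat that line by covering annuli with finite nets.

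Section \ref{prelim} introduces the class of operators with which we work. Section \ref{geometry} contains the geometric part of the argument. In Section \ref{construction} we carry out the construction and compute $H(T)$. Section \ref{inverse} deals with $T^{-1}$. Two elementary estimates are postponed to Section \ref{elementary}.

\section{Notation and Preliminaries}\label{prelim}

From now on $X$ and $\eps$ are fixed, and $\N=\{0,1,2,\dots\}$. For $f\in X^*$ and $v\in X$, the operator $x\mapsto f(x)v$ is denoted by $f\otimes v$.

By a theorem of Ovsepian and Pe\l czy\'nski \cite{OP}, every separable infinite dimensional Banach space has a biorthogonal system $(e_i,e_i^*)_i$ such that the $e_i$ span a dense subspace, the $e_i^*$ separate points, and $\sup_i\|e_i\|\|e_i^*\|<\infty$. Choose $e_0\in X$ and $e_0^*\in X^*$ with
\[\|e_0\|=\|e_0^*\|=e_0^*(e_0)=1.\]
We apply the theorem to $\ker e_0^*$ and extend the functionals by $0$ on $e_0$. This gives a system $(e_i,e_i^*)_{i\in\N}$ in $X$ with the same three properties. We assume that $\|e_i\|=1$ for all $i$, and put $M:=\sup_i\|e_i^*\|\geq1$.

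We write $v(i):=e_i^*(v)$ for the coordinates of $v\in X$. For a finite set $I\subset\N$, we put $X_I:=\spann(e_i:i\in I)$ and
\[\|v\|_I:=\max_{i\in I}|v(i)|,\qquad \|v\|_\infty:=\sup_{i\geq0}|v(i)|,\qquad \varrho(v):=\sup_{i\geq1}|v(i)|.\]
These seminorms are bounded by $M\|v\|$, and $\varrho(v)=0$ if and only if $v\in\K e_0$. Let $X_{00}:=\spann(e_i:i\in\N)$ and $X_{00}^*:=\spann(e_i^*:i\in\N)$. For $f\in X_{00}^*$ we put $|f|:=\sum_i|f(e_i)|$.

Let $\A$ be the set of operators $A=\sum_{i,j}A_{ij}\,e_j^*\otimes e_i$ such that
\[|A|:=\sum_{i,j}|A_{ij}|<\infty.\]
Then $(\A,|\cdot|)$ is a Banach algebra, and each $A\in\A$ has nuclear norm at most $M|A|$. Moreover,
\begin{equation}\label{pairing}
|f(Av)|\leq|A|\,\|v\|_\infty\,\sup_i|f(e_i)|\qquad(f\in X^*,\ v\in X).
\end{equation}

Put $\eps_-:=\eps/2$ and $\eps_+:=(1+\eps)/2$. Fix $\gamma>0$ such that $2M\gamma\leq1$ and $1+2M\gamma<1/\eps_+$, and set
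\[\kappa:=\frac{\eps_-\gamma}{6},\qquad \beta_i:=\frac{\kappa^2}{2i^2},\qquad\theta_i:=\frac{\kappa\beta_i^2}{2}=\frac{\kappa^5}{8i^4}\qquad(i\geq1).\]
Note that $\kappa\leq\gamma\leq1/2$ and $\sum_i\beta_i\leq\kappa^2$.

Choose pairwise disjoint sets $\Gamma_n\subset\N\setminus\{0\}$, $n\geq1$, where $\Gamma_n$ has $n+1$ elements, in such a way that infinitely many indices belong to no $\Gamma_n$. We call these indices \emph{free}. Let $a_n:=\min\Gamma_n$, $b_n:=\max\Gamma_n$ and
\[w_n:=\exp\big(-C\log^2(n+1)\big),\]
where $C$ is a large constant. Our construction starts from the following direct sum $D$ of finite shifts. If $j\in\Gamma_n\setminus\{a_n\}$, then $De_j=w_ne_{j'}$, where $j'$ is the predecessor of $j$ in $\Gamma_n$. For every other $j$, $De_j=0$. The next lemma is proved in Section \ref{elementary}.

\begin{lem}\label{weights}
We have $|D|\to0$ as $C\to\infty$. If $C$ is large enough, then
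\[|D^i-w_i^i\,e_{b_i}^*\otimes e_{a_i}|\leq\theta_iw_i^i\qquad\text{for all }i\geq1.\]
\end{lem}

We fix any $C$ for which this inequality holds and $|D|\leq1/2$.

\begin{defn}
A \emph{block} is a finite set $I\subset\N$ which contains $0$ and contains every $\Gamma_n$ that it meets. An operator $K\in\A$ is \emph{admissible} if
\begin{enumerate}
\item[(A1)] there is a block $I$ such that the matrix of $K-D$ is supported in $I\times I$ and the restriction of $K$ to $X_I$ is nilpotent, and
\item[(A2)] $\displaystyle\sup_{i\geq1}\frac{|K^i-D^i|}{\theta_iw_i^i}<1$.
\end{enumerate}
A block as in \textup{(A1)} is said to \emph{carry} $K$.
\end{defn}

The operator $D$ is admissible and is carried by $\{0\}$. If $I$ carries $K$, then so does every larger block, and no nonzero entry of $K$ links $I$ with its complement. In particular, every element of $X_{00}$ is annihilated by a power of $K$, and every element of $X_{00}^*$ by a power of $K^*$. By (A2) and Lemma \ref{weights}, an admissible operator satisfies $|K|\leq2|D|\leq1$ and
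\begin{equation}\label{rankone}
K^i=w_i^i\big(e_{b_i}^*\otimes e_{a_i}+E_i\big),\qquad\text{where }|E_i|\leq2\theta_i,\quad i\geq1.
\end{equation}

\section{Approximation by non-cyclic vectors}\label{geometry}

The purpose of this section is to prove the following statement.

\begin{prop}\label{target}
Let $K$ be admissible, let $y\in X_{00}$, $\delta\in[\eps_-,\eps_+]$ and $\eta>0$. There are $z\in X_{00}$ and $g\in X_{00}^*$ such that $\|g\|=1$, $|g(e_0)|=\delta$, $g(K^iz)=0$ for all $i\in\N$, and
\[\|z-y\|\leq\delta\|y\|-\kappa^2\varrho(y)+\eta.\]
\end{prop}

We first move $y$ along the line $\K e_0$, and then solve the equations $f(K^iv)=0$ by means of \eqref{rankone}.

\begin{lem}\label{brouwer}
Let $K$, $y$ and $\delta$ be as in Proposition \ref{target}. There are $\lambda\in\K$, $v\in X_{00}$ and $f\in X_{00}^*$ such that $f(e_0)=1$, $\|f\|<1/\eps_+$, $f(K^iv)=0$ for all $i\in\N$, and
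\[\delta|\lambda|+\|y-\lambda e_0-v\|\leq\delta\|y\|-\kappa^2\varrho(y).\]
\end{lem}

\begin{proof}
If $\varrho(y)=0$, take $\lambda=y(0)$, $v=0$ and $f=e_0^*$. Assume that $\varrho(y)>0$. Put $\omega_j:=\kappa$ if $j$ is one of the $a_n$, and $\omega_j:=1$ otherwise. Let $l\geq1$ maximize $\omega_j|y(j)|$ over $j\geq1$. By homogeneity we may assume that $y(l)=1$. Then
\[\varrho(y)\leq1/\kappa,\qquad\|y\|\geq1/M\geq2\gamma,\qquad\text{and }\ |y(b_n)|\leq\kappa\ \text{ if }l=a_n.\]
Let $\sigma$ be a scalar of modulus $\gamma$ nearest to $y(0)$, and put $\lambda:=y(0)-\sigma$. Since $|y(0)|\leq\|y\|$ and $2\gamma\leq\|y\|$, we have
\begin{equation}\label{gain}
|\lambda|=\big||y(0)|-\gamma\big|\leq\|y\|-\gamma.
\end{equation}

Let $I$ be a block which carries $K$ and contains the support of $y$. Take $N\geq1$ such that $K^N$ vanishes on $X_I$ and $N\geq n$ whenever $\Gamma_n\subset I$. Then $K^{N+1}$ vanishes on the span of the $e_j$ with $j\in I\cup\Gamma_1\cup\dots\cup\Gamma_N$. All the vectors below lie in this span.

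Let $G:=\{1\leq i\leq N:a_i\neq l\}$. Thus $G$ omits one index $n$ if $l=a_n$, and omits none otherwise. We define a vector $u$ by making the following changes to $y-\lambda e_0$.
\begin{itemize}
\item If $i\in G$ and $|y(b_i)|<\beta_i$, the coordinate $b_i$ is replaced by a nearest scalar of modulus $\beta_i$.
\item If $l=a_n$, the coordinate $b_n$ is replaced by $0$.
\end{itemize}
We have $u(0)=\sigma$, $u(l)=1$ and $u(a_i)=y(a_i)$ for all $i$. For $\xi$ in the compact convex set $\Omega:=\{\xi\in\K^N:|\xi_i|\leq\beta_i\text{ for all }i\}$, put
\[f_\xi:=e_0^*-\sigma e_l^*+\sum_{i\in G}\xi_ie_{a_i}^*,\qquad v_\xi:=u-\Big(\sum_{i\in G}\xi_iy(a_i)\Big)e_0+\xi_ne_{b_n},\]
where the term $\xi_ne_{b_n}$ is present only if $l=a_n$. Then $f_\xi(v_\xi)=0$. Also $|f_\xi(e_j)|\leq1$ for all $j$, and $\|v_\xi\|_\infty\leq1/\kappa$, because $|v_\xi(0)|\leq\gamma+\kappa\leq1$.

Let $\pi_i:=u(b_i)$ for $i\in G$, and let $\pi_n:=-\sigma$ if $l=a_n$. In both cases $|\pi_i|\geq\beta_i$ and $f_\xi(e_{a_i})v_\xi(b_i)=\pi_i\xi_i$. By \eqref{rankone} and \eqref{pairing}, for $1\leq i\leq N$,
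\[w_i^{-i}f_\xi(K^iv_\xi)=\pi_i\xi_i+f_\xi(E_iv_\xi),\qquad|f_\xi(E_iv_\xi)|\leq\frac{2\theta_i}{\kappa}=\beta_i^2.\]
Hence the continuous map $\xi\mapsto\big(-f_\xi(E_iv_\xi)/\pi_i\big)_{i=1}^N$ sends $\Omega$ into itself. By Brouwer's theorem it has a fixed point $\xi$. Put $f:=f_\xi$ and $v:=v_\xi$. Then $f(K^iv)=0$ for $0\leq i\leq N$, and $K^iv=0$ for $i>N$.

Finally, $f(e_0)=1$ and $\|f\|\leq1+M(\gamma+\kappa^2)<1/\eps_+$, while
\[\|y-\lambda e_0-v\|\leq\sum_{i=1}^N\beta_i+\kappa+\frac1\kappa\sum_{i\in G}\beta_i\leq3\kappa.\]
Since $\delta\gamma\geq6\kappa$, inequality \eqref{gain} gives $\delta|\lambda|+\|y-\lambda e_0-v\|\leq\delta\|y\|-3\kappa$. As $\kappa^2\varrho(y)\leq\kappa$, the lemma follows.
\end{proof}

It remains to place $v$ in an invariant subspace whose distance to $e_0$ is exactly $\delta$.

\begin{proof}[Proof of Proposition \ref{target}]
For a finite dimensional subspace $F$ of $X^*$, let $F_\perp$ be its annihilator in $X$, and put
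\[\nu(F):=\dist(e_0,F_\perp)=\max\{|g(e_0)|:g\in F,\ \|g\|\leq1\}.\]
Since $F_\perp$ is closed and has finite codimension, $X_{00}\cap F_\perp$ is dense in $F_\perp$.

Let $\lambda$, $v$ and $f$ be given by Lemma \ref{brouwer}, and let $F_j:=\spann\big((K^*)^if:i\geq j\big)$. These spaces are finite dimensional and annihilate $v$. We have $\nu(F_0)\geq1/\|f\|>\delta$, and $F_j=\{0\}$ for large $j$. So there is $j$ such that
\[\nu(F_j)\geq\delta>\nu(F_{j+1}).\]
In particular, $h:=(K^*)^jf$ does not belong to $F_{j+1}$. Choose $u_0\in X_{00}\cap(F_{j+1})_\perp$ with $\|e_0-u_0\|<\delta$. Take a block which carries $K$ and contains the supports of $f$, $v$ and $u_0$, and let $p$ be a free index outside it. Then $K^*e_p^*=0$, $e_p^*\notin F_0$ and $e_p^*(v)=e_p^*(u_0)=0$.

For $s\in[0,1]$, consider
\[F(s):=F_{j+1}\oplus\K\big((1-s)h+se_p^*\big).\]
Each $F(s)$ is invariant under $K^*$ and annihilates $v$. These spaces have bases which depend continuously on $s$, so $s\mapsto\nu(F(s))$ is continuous. Moreover, $\nu(F(0))\geq\delta$ and $\nu(F(1))\leq\|e_0-u_0\|<\delta$. Therefore one of them, say $F$, satisfies $\nu(F)=\delta$.

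Take $g\in F$ with $\|g\|=1$ and $|g(e_0)|=\delta$, and take $u_1\in X_{00}\cap F_\perp$ with $|\lambda|\,\|e_0-u_1\|\leq\delta|\lambda|+\eta$. The vector $z:=v+\lambda u_1$ belongs to the $K$-invariant subspace $F_\perp$, so $g(K^iz)=0$ for all $i$. Finally,
\[\|z-y\|\leq\|y-\lambda e_0-v\|+\delta|\lambda|+\eta\leq\delta\|y\|-\kappa^2\varrho(y)+\eta.\qedhere\]
\end{proof}

\section{Construction of the operators}\label{construction}

We begin by stating a technical form of Theorem \ref{main}, from which we compute $H(T)$. The rest of the section is devoted to its proof.

\begin{thm}\label{technical}
Let $(y_k)_{k\geq1}\subset X_{00}$, $(\eps_k)_{k\geq1}\subset[\eps_-,\eps_+]$ and $(\alpha_k)_{k\geq1}\subset(0,\infty)$. There are a quasinilpotent operator $K\in\A$ with $|K|\leq2|D|$, a vector $x\in X$, norm one functionals $f_k$ with $|f_k(e_0)|=\eps_k$, positive integers $n_k$, and positive integers $\tau_1<\tau_2<\cdots$, such that $T=e^K$ satisfies, for all $k\geq1$,
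\begin{enumerate}
\item[(i)] $\|T^{n_k}x-y_k\|\leq\eps_k\|y_k\|-\kappa^2\varrho(y_k)+\alpha_k$;
\item[(ii)] $|f_k(T^nv)|\leq\alpha_k\big(\|v\|+\|T^nv\|\big)$ for all $v\in X$ and $\tau_k\leq n\leq\tau_{k+1}$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}, except for the assertion on $T^{-1}$]
Let $(u_j)_{j\geq1}\subset X_{00}$ be dense in $X$, and put $\mu_j:=\min\{\eps,1-\eps\}/(2j)$. Let $\Lambda_j$ be a finite $\mu_j/(4j)$-net of the compact set $\{\lambda\in\K:1/j\leq|\lambda|\leq j\}$. We form the sequence $(y_k)_k$ by listing successively, for $j=1,2,\dots$, the finite group made of $u_j$ and the vectors $\lambda e_0$ with $\lambda\in\Lambda_j$. For $k$ in the $j$-th group, we set
\[\alpha_k:=\frac{\mu_j}{4j},\qquad\eps_k:=\begin{cases}\eps-\mu_j&\text{if }J=[\eps,1),\\ \eps+\mu_j&\text{if }J=(\eps,1).\end{cases}\]
Then $\eps_k\to\eps$ and $\alpha_k\to0$. Let $K$, $T$ and $x$ be given by Theorem \ref{technical}. The nuclear norm of $K$ is at most $2M|D|$, which is as small as we wish by Lemma \ref{weights}.

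\smallskip
\textit{Step 1: $J\subset H(T)$.} Every $y\in X$ is the limit of a subsequence of $(y_k)_k$. Hence (i) gives
\[\inf_n\|T^nx-y\|\leq\eps\|y\|-\kappa^2\varrho(y).\]
Thus $x$ is $\delta$-hypercyclic for every $\delta>\eps$. Moreover, if $y\notin\K e_0$, then $\|T^nx-y\|<\eps\|y\|$ for some $n$.

Suppose now that $J=[\eps,1)$ and $y=\lambda e_0$ with $\lambda\neq0$. Choose $j$ with $1/j\leq|\lambda|\leq j$. There is $k$ in the $j$-th group with $\|y_k-y\|\leq\alpha_k$, and then
\[\|T^{n_k}x-y\|\leq(\eps-\mu_j)|\lambda|+3\alpha_k\leq\eps|\lambda|-\frac{\mu_j}{j}+\frac{3\mu_j}{4j}<\eps\|y\|.\]
So $x$ is $\eps$-hypercyclic in this case.

\smallskip
\textit{Step 2: $H(T)\subset J$.} Let $\delta\in(0,1)\setminus J$. There is $k_0$ such that $\eps_k-3\alpha_k>\delta$ for all $k\geq k_0$. Indeed, this is clear if $\delta<\eps$. If $\delta=\eps$, then $J=(\eps,1)$, and it follows from $3\alpha_k<\mu_j$.

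Given $v\in X$, choose $\lambda>0$ with $(1-\delta)\lambda>\max\{\|T^nv\|:0\leq n\leq\tau_{k_0}\}$. In particular $\lambda\geq\|v\|$. Suppose that $\|T^nv-\lambda e_0\|\leq\delta\lambda$ for some $n$. Then $(1-\delta)\lambda\leq\|T^nv\|\leq2\lambda$, so $\tau_k\leq n\leq\tau_{k+1}$ for some $k\geq k_0$. By (ii),
\[\eps_k\lambda=|f_k(\lambda e_0)|\leq\delta\lambda+|f_k(T^nv)|\leq(\delta+3\alpha_k)\lambda,\]
which is impossible. Therefore no vector is $\delta$-hypercyclic for $T$.
\end{proof}

Theorem \ref{technical} will be obtained by iterating the next proposition.

\begin{prop}\label{step}
Let $K$ be admissible and carried by a block $I$. Let $x,z\in X_I$ and $f\in\spann(e_i^*:i\in I)$, and assume that $f(K^iz)=0$ for all $i\in\N$. For every $\eta>0$, there are an admissible operator $\tK$ carried by a block $\tI\supset I$, a vector $\tx\in X_{\tI}$, and integers $n>\tau>1/\eta$ such that
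\begin{enumerate}
\item $|\tK-K|\leq\eta$, $\|\tx-x\|\leq\eta$ and $\|e^{n\tK}\tx-z\|\leq\eta$;
\item $\|e^{t\tK}v-e^{tK}v\|_I\leq\eta\|v\|$ for all $v\in X$ and $0\leq t\leq\tau$;
\item $|f(e^{t\tK}v)|\leq\eta\big(\|v\|+\|e^{t\tK}v\|_{\tI}\big)$ for all $v\in X$ and $t\geq\tau$.
\end{enumerate}
\end{prop}

We shall attach two nilpotent systems to $X_I$. The first one acts on $X_I$ and steers $x$ to $z$, but it has almost no effect before time $\tau$. The second one records the past values of $f$ along the trajectory. The following lemma, proved in Section \ref{elementary}, allows us to recover the present value of $f$ from this record.

\begin{lem}\label{kernel}
There is an absolute constant $C_0$ with the following property. For all integers $1\leq b\leq R$ and every real $r\geq1$, there is a real polynomial $p$ of degree at most $13R$ such that
\[\int_0^rp(u)q(u)\,du=q(0)\qquad\text{for every polynomial $q$ of degree at most $b$},\]
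and $\max\{|p(u)|,|p(u+r)|\}\leq C_0^b\,b!\,e^{-u}$ for all $u\in[0,R]$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{step}]
\textbf{First part: definition of $\tK$.} Let $A$ be the restriction of $K$ to $X_I$, and let $d\geq1$ satisfy $A^d=0$. For a large integer $m$, put
\begin{gather*}
\tau:=\lceil\exp(m^{3/2})\rceil,\qquad R:=\lceil\exp(m^{2/3})\rceil,\qquad n:=R\tau,\\
h:=2m+d,\qquad b:=h+d,\qquad L:=13R+1.
\end{gather*}
All asymptotic notation refers to $m\to\infty$, with $K$, $I$, $x$, $z$ and $f$ fixed. We may assume that $b\leq R\leq\tau$. The scales are chosen so that
\begin{equation}\label{scales}
R^{O(1)},\ m^{O(m)}\text{ and }\exp\big(O(\log^2R)\big)\text{ are }\tau^{o(1)},\qquad\text{whereas }\ \tau^{O(1)}R^{-m}\to0.
\end{equation}

Let $\mathcal U$ be the space of $X_I$-valued polynomials of degree at most $h$. As coordinates of $c\in\mathcal U$ we use the coordinates of its coefficients in the monomial basis.

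Let $\mathcal P$ be the space of real polynomials of degree less than $L$, with the norm
\[\|p\|_{\mathcal P}:=\max_{0\leq u\leq R}e^u|p(u)|.\]
Markov's inequality \cite[Chapter 5]{BE} gives $\max|p'|\leq2L^2\max|p|$ on every interval of length one. Applying it on the intervals $[j,j+1]\subset[0,R]$, we get $\|p'\|_{\mathcal P}\leq2eL^2\|p\|_{\mathcal P}$. By Auerbach's lemma, $\mathcal P$ has a normalized basis $p_1,\dots,p_L$ whose coordinate functionals have norm one. Let $\mathcal Z$ be the $\K$-vector space of real-linear maps $\zeta:\mathcal P\to\K$, with coordinates $\zeta(p_1),\dots,\zeta(p_L)$. Then
\begin{equation}\label{auerbach}
|\zeta(p)|\leq L\,\|p\|_{\mathcal P}\max_j|\zeta(p_j)|.
\end{equation}

We assign distinct free indices outside $I$ to the coordinates of $\mathcal U$ and $\mathcal Z$. Let $\tI$ be the union of $I$ and these indices. It is a block, and we identify $X_{\tI}$ with $\mathcal U\oplus X_I\oplus\mathcal Z$. Outside $\tI\times\tI$, the matrix of $\tK$ is that of $K$. On $X_{\tI}$ we set
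\[\tK(c,\xi,\zeta):=\Big(\tau^{-1}c',\ \ A\xi+\tau^{-d-1}c(0),\ \ p\mapsto\tau^{-1}\zeta(p')+\tau^{-1/2}p(0)f(\xi)\Big).\]

For $v\in X$, let $(c_t,\xi_t,\zeta_t)$ denote the coordinates of $e^{t\tK}v$ in $\tI$. They solve the linear differential equation defined by the last formula. Hence, for $t\geq0$ and $r=t/\tau$,
\begin{align}
c_t&=c_0(\cdot+r),\notag\\
\xi_t&=e^{tA}\xi_0+\tau^{-d-1}\int_0^te^{(t-s)A}c_0(s/\tau)\,ds,\label{xi}\\
\zeta_t(p)&=\zeta_0\big(p(\cdot+r)\big)+\tau^{1/2}\int_0^rp(u)f(\xi_{t-\tau u})\,du.\label{zeta}
\end{align}
By \eqref{xi}, $\xi_t$ is a polynomial in $t$ of degree at most $b$.

\medskip
\textbf{Second part: the conclusions hold for large $m$.}

\textit{Step 1: $\tK$ is admissible and close to $K$.} Let $\Delta:=\tK-K$. Adding the contributions of the four new terms in the definition of $\tK$, we obtain, for large $m$,
\[|\Delta|\leq\tau^{-1}(h+1)^2\#I+\tau^{-d-1}\#I+2eL^4\tau^{-1}+\tau^{-1/2}L|f|\leq\tau^{-1/3}.\]
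On $X_{\tI}$, the operator $\tK$ is block triangular with nilpotent diagonal blocks. So its $N$-th power vanishes there, where $N:=(h+1)+d+L=O(R)$. This proves (A1).

Extend $A$ by zero on the coordinates outside $I$. Then $\tK^i-K^i=(A+\Delta)^i-A^i$, which vanishes for $i\geq N$. For $i<N$, this is a sum of fewer than $2^i$ words of length $i$ in $A$ and $\Delta$, each of which contains $\Delta$. A nonzero word does not contain $d$ consecutive letters $A$. Thus, if it has $k\geq1$ letters $\Delta$, then $i\leq k+(k+1)(d-1)\leq2kd$. Since $|A|\leq1$, it follows that
\[|\tK^i-K^i|\leq\big(2\tau^{-1/(6d)}\big)^i.\]
On the other hand, $\inf_i\theta_i^{1/i}>0$, and $w_i\geq\exp(-C\log^2N)=\tau^{-o(1)}$ for $i<N$, by \eqref{scales}. Therefore
\[\sup_{i\geq1}\frac{|\tK^i-K^i|}{\theta_iw_i^i}\longrightarrow0\qquad\text{as }m\to\infty.\]
As the inequality in (A2) is strict for $K$, it also holds for $\tK$ when $m$ is large.

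\smallskip
\textit{Step 2: proof of \textup{(2)}.} The coordinates of $e^{tK}v$ in $I$ are those of $e^{tA}\xi_0$. For $0\leq s\leq\tau$, we have $\|e^{sA}\|=O(\tau^{d-1})$ and $\|c_0(s/\tau)\|=O(m)\|v\|$. By \eqref{xi}, $\|\xi_t-e^{tA}\xi_0\|_I=O(m/\tau)\|v\|$, uniformly for $0\leq t\leq\tau$ and $v\in X$.

\smallskip
\textit{Step 3: proof of \textup{(3)}.} Let $t\geq\tau$, so that $r=t/\tau\geq1$, and let $p\in\mathcal P$ be given by Lemma \ref{kernel}. The polynomial $u\mapsto f(\xi_{t-\tau u})$ has degree at most $b$. Hence \eqref{zeta} yields
\[f(e^{t\tK}v)=f(\xi_t)=\tau^{-1/2}\Big(\zeta_t(p)-\zeta_0\big(p(\cdot+r)\big)\Big).\]
Both $p$ and $p(\cdot+r)$ have norm at most $C_0^b\,b!$ in $\mathcal P$. By \eqref{auerbach},
\[|f(e^{t\tK}v)|\leq\tau^{-1/2}L\,C_0^b\,b!\,\big(\|e^{t\tK}v\|_{\tI}+M\|v\|\big).\]
The factor $\tau^{-1/2}L\,C_0^b\,b!$ does not depend on $t$ or $v$, and it tends to $0$ by \eqref{scales}.

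\smallskip
\textit{Step 4: construction of $\tx$.} Consider the polynomial
\[\psi(s):=\Theta\int_s^1u^m(1-u)^m\,du,\qquad\text{where }\Theta:=(2m+1)\binom{2m}{m}\leq(2m+1)4^m.\]
It satisfies $\psi(0)=1$, $\psi(1)=0$ and $0\leq\psi(1-s)\leq\Theta s^m$ for $s\in[0,1]$. Define $c\in\mathcal U$ by
\[c(u):=\tau^{d+1}n^{-1}\,\psi'(u/R)\,e^{\tau uA}\big(x-e^{-nA}z\big),\]
and put $\tx:=(c,x,0)\in X_{\tI}$. Along the trajectory of $\tx$ we have
\[\xi_t=\psi(t/n)\,e^{tA}x+\big(1-\psi(t/n)\big)\,e^{(t-n)A}z.\]
Indeed, the right-hand side equals $x$ at $t=0$ and solves $\frac{d}{dt}\xi_t=A\xi_t+\tau^{-d-1}c(t/\tau)$. In particular $\xi_n=z$, so that
\[\tx-x=(c,0,0),\qquad e^{n\tK}\tx-z=\big(c(\cdot+R),0,\zeta_n\big).\]
The norm of a vector of $X_{00}$ is at most the sum of the moduli of its coordinates. It is therefore enough to show that this sum tends to $0$ for $c$, for $c(\cdot+R)$ and for $\zeta_n$.

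Each of the polynomials
\[\psi'(u/R)=-\Theta(u/R)^m(1-u/R)^m,\qquad\psi'(1+u/R)=-\Theta(-u/R)^m(1+u/R)^m\]
has coefficients whose moduli add up to at most $\Theta2^mR^{-m}$. The remaining factors of $c(u)$ and of $c(u+R)$ have degree less than $d$ and coefficients of norm at most $\tau^{O(1)}$, because $n\leq\tau^2$. By \eqref{scales}, this settles the case of $c$ and $c(\cdot+R)$.

For $\zeta_n$ we use the hypothesis on $z$. It gives $f(e^{sA}z)=0$ for every real $s$, and hence $f(\xi_t)=\psi(t/n)f(e^{tA}x)$. Consequently,
\[|f(\xi_{n-\tau u})|\leq\tau^{O(1)}\,\Theta\,(u/R)^m\qquad(0\leq u\leq R).\]
Since $\zeta_0=0$ and $|p_j(u)|\leq e^{-u}$ on $[0,R]$, formula \eqref{zeta} gives
\[\sum_{j=1}^L|\zeta_n(p_j)|\leq L\,\tau^{O(1)}\,\Theta\,R^{-m}\int_0^\infty u^me^{-u}\,du=L\,\tau^{O(1)}\,\Theta\,m!\,R^{-m}.\]
This tends to $0$ by \eqref{scales}. Together with Step 1, this proves (1).
\end{proof}

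\begin{proof}[Proof of Theorem \ref{technical}]
We start with $K_0:=D$, $I_0:=\{0\}$, $x_0:=0$ and $\tau_0:=1$. Let $k\geq1$. Suppose that we have an admissible operator $K_{k-1}$ carried by $I_{k-1}$, a vector $x_{k-1}\in X_{I_{k-1}}$, an integer $\tau_{k-1}$, and positive numbers $\sigma_j$ for $1\leq j<k$. Choose $\eta_k>0$ with
\[\eta_k\leq\frac{\alpha_k}{3M},\qquad\eta_k\leq\frac1{\tau_{k-1}},\qquad\eta_k\leq2^{j-k}\sigma_j\quad(1\leq j<k).\]
Proposition \ref{target}, applied to $K_{k-1}$, $y_k$, $\eps_k$ and $\eta_k$, provides a vector $z_k$ and a functional $f_k$. We apply Proposition \ref{step} to $K_{k-1}$, $x_{k-1}$, $z_k$, $f_k$ and $\eta_k$, with a block containing $I_{k-1}$ and the supports of $z_k$ and $f_k$. This yields $K_k$, $I_k$, $x_k$ and integers $n_k>\tau_k>\tau_{k-1}$. To finish the inductive step, choose $\sigma_k\in(0,1]$ such that $\sigma_k|f_k|\leq\eta_k$ and
\[\|e^{n_kB}u-e^{n_kK_k}x_k\|\leq\eta_k\qquad\text{whenever }|B-K_k|\leq\sigma_k\text{ and }\|u-x_k\|\leq\sigma_k.\]

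We have $\sum_{j>k}\eta_j\leq\sigma_k$ for every $k\geq1$. Thus $(K_k)_k$ converges in $\A$ to an operator $K$, and $(x_k)_k$ converges to a vector $x$, with $|K-K_k|\leq\sigma_k$ and $\|x-x_k\|\leq\sigma_k$. The bounds $|K|\leq2|D|$ and $|K^i|\leq(1+2\theta_i)w_i^i$ pass to the limit. Since $w_i\to0$, the operator $K$ is quasinilpotent. Property (i) follows from
\[\|T^{n_k}x-y_k\|\leq2\eta_k+\|z_k-y_k\|\leq\eps_k\|y_k\|-\kappa^2\varrho(y_k)+3\eta_k.\]

To prove (ii), let $v\in X$ and $\tau_k\leq n\leq\tau_{k+1}$. For every $j>k$ we have $n\leq\tau_j$ and $I_k\subset I_{j-1}$. So Proposition \ref{step}\,(2) applies at each later stage, and summation gives
\[\|T^nv-e^{nK_k}v\|_{I_k}\leq\sum_{j>k}\eta_j\|v\|\leq\sigma_k\|v\|.\]
The functional $f_k$ is supported in $I_k$. Using Proposition \ref{step}\,(3) at stage $k$, we conclude that
\begin{align*}
|f_k(T^nv)|&\leq\sigma_k|f_k|\,\|v\|+\eta_k\big(\|v\|+\|e^{nK_k}v\|_{I_k}\big)\\
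&\leq\eta_k\big(3\|v\|+M\|T^nv\|\big)\leq\alpha_k\big(\|v\|+\|T^nv\|\big).\qedhere
\end{align*}
\end{proof}

\section{A remark on the inverse}\label{inverse}

It is classical that the inverse of an invertible hypercyclic operator is hypercyclic, see \cite{BM}. The next proposition shows that nothing of this remains for $\eps$-hypercyclicity. It completes the proof of Theorem \ref{main}.

\begin{prop}
Let $T$ be given by Theorem \ref{technical}, with $\alpha_k\to0$. Then $H(T^{-1})=\emptyset$.
\end{prop}

\begin{proof}
Suppose that $v$ is $\delta$-hypercyclic for $T^{-1}$, with $\delta<1$. As observed in \cite{T}, Riesz's lemma implies that $V:=\spann(T^{-n}v:n\in\N)$ is dense in $X$. Approximating small multiples of $e_0$, we see that $\inf_n\|T^{-n}v\|=0$. No point of this orbit is $0$, so there are integers $m_j\to\infty$ such that $T^{-m_j}v\to0$. It follows that $T^{-m_j}u\to0$ for every $u\in V$.

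For large $j$, let $k(j)$ satisfy $\tau_{k(j)}\leq m_j\leq\tau_{k(j)+1}$. Then $k(j)\to\infty$. Property (ii), applied to the vector $T^{-m_j}u$ at time $m_j$, gives
\[|f_{k(j)}(u)|\leq\alpha_{k(j)}\big(\|T^{-m_j}u\|+\|u\|\big)\longrightarrow0\qquad(u\in V).\]
The functionals $f_{k(j)}$ have norm one, so they tend to $0$ at every point of $X$. This contradicts $|f_{k(j)}(e_0)|\geq\eps_-$.
\end{proof}

\section{Elementary results}\label{elementary}

\begin{proof}[Proof of Lemma \ref{weights}]
We have $|D|=\sum_nnw_n\leq\sum_nn(n+1)^{-C\log2}$, which tends to $0$ as $C\to\infty$. On $\Gamma_n$, the matrix of $D^i$ is zero if $n<i$. If $n\geq i$, it has $n+1-i$ nonzero entries, all equal to $w_n^i$. The only entry for $n=i$ corresponds to $w_i^i\,e_{b_i}^*\otimes e_{a_i}$. For $n>i\geq1$,
\[i\big(\log^2(n+1)-\log^2(i+1)\big)\geq i\log(n+1)\log\frac{i+2}{i+1}\geq\frac{i}{i+2}\log(n+1)\geq\frac13\log(n+1).\]
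Hence $(w_n/w_i)^i\leq(n+1)^{-C/3}$, and
\[w_i^{-i}\,|D^i-w_i^i\,e_{b_i}^*\otimes e_{a_i}|\leq\sum_{n>i}n(n+1)^{-C/3}\leq\frac1{i^4}\sum_{n\geq2}(n+1)^{5-C/3}.\]
The last sum is at most $\kappa^5/8$ when $C$ is large.
\end{proof}

\begin{proof}[Proof of Lemma \ref{kernel}]
Put $\ell:=2R$, $\rho:=\max\{r,\ell\}$ and
\[\omega(u):=(1-u/\ell)^{2\ell}(1-u/\rho)^{4\ell}.\]
This is a nonnegative polynomial of degree $12R$, and $\omega\geq(1-1/\ell)^{6\ell}\geq4^{-6}$ on $[0,1]$. Let $Q$ be the real polynomial of degree at most $b$ which represents evaluation at $0$ for the inner product with weight $\omega$ on $[0,r]$, that is,
\[\int_0^rQq\,\omega=q(0)\qquad(\deg q\leq b).\]
We take $p:=Q\omega$. It has degree at most $13R$ and satisfies the required identity. It remains to estimate it.

Let $S$ be the sum of the moduli of the coefficients of $Q$, and let $\|Q\|_2$ be its norm in $L^2[0,1]$. The shifted Legendre polynomials $\sum_{k=0}^j(-1)^{j+k}\binom jk\binom{j+k}{k}u^k$ are orthogonal in $L^2[0,1]$. The $j$-th one has norm $(2j+1)^{-1/2}$, and the moduli of its coefficients add up to at most $8^j$. Expanding $Q$ in this basis and using the Cauchy--Schwarz inequality, we get $S\leq(b+1)8^b\|Q\|_2\leq16^b\|Q\|_2$. Since $r\geq1$,
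\[4^{-6}\|Q\|_2^2\leq\int_0^rQ^2\omega=Q(0)\leq S\leq16^b\|Q\|_2.\]
Thus $S\leq4^6\,256^b$, and $|p(u)|\leq4^6\,256^b(1+u)^b\omega(u)$ for $u\geq0$.

If $0\leq u\leq\ell$, then $\omega(u)\leq e^{-2u}$ and $(1+u)^b\leq b!\,e^{1+u}$. So
\begin{equation}\label{near}
(1+u)^b\omega(u)\leq e\,b!\,e^{-u}.
\end{equation}
If $\rho\leq u\leq\rho+R$, then $|1-u/\ell|\leq\rho/\ell$, $|1-u/\rho|\leq R/\rho$ and $1+u\leq2\rho$. Hence $\omega(u)\leq16^{-R}(R/\rho)^{4R}$, and
\begin{equation}\label{far}
(1+u)^b\omega(u)\leq16^{-R}(2R)^b\leq16^{-R}\,2^b\,b!\,e^R\leq2^b\,b!\,e^{-R}.
\end{equation}
Now let $u\in[0,R]$. The bound for $p(u)$ follows from \eqref{near}. The point $u+r$ lies in $[0,\ell]$ or in $[\rho,\rho+R]$, so the bound for $p(u+r)$ follows from \eqref{near} or \eqref{far}, respectively.
\end{proof}

\end{document}
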